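\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{noitemsep,topsep=4pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Subcritical non-linear heat equations with Gaussian initial data:
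a proof without expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chevyrev and Mirsajjadi that heat
equations with non-linearity of type $A\,DA+A^3$ are locally well-posed from
Gaussian data as rough as the free field in any dimension $d<4$. The two
existing proofs use a Picard expansion whose length diverges as $d\uparrow4$.
We use no expansion. We truncate the non-linearity at a time-dependent height,
apply the Gaussian Poincar\'e inequality to the truncated equation, and
conclude by Gronwall's lemma.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a finite-dimensional real inner product space and let
$\T^n=\R^n/\Z^n$. We study $E$-valued solutions of
\begin{equation}\label{eq:A}
\partial_tA=\Delta A+F(A,DA)\qquad\text{on }(0,T)\times\T^n
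\end{equation}
that start from a random distribution $X$. We write $A_t=A(t,\cdot)$ and
$DA=(\partial_1A,\dots,\partial_nA)$. The non-linearity
$F\colon E\times E^n\to E$ is
\begin{equation}\label{eq:F}
F(u,v)=B(u,v)+P(u)+Q_1(u)+Q_2(v)\;,
\end{equation}
with $B$ bilinear, $P$ a homogeneous cubic polynomial, $Q_1$ a polynomial of
degree at most two, and $Q_2$ linear. No sign condition is imposed.

\begin{assumption}\label{ass:X}
We have $n\ge2$ and $2<d<4$. The $E$-valued random distribution $X$ on $\T^n$
is Gaussian, centred and stationary. Its covariance
$C(x)=\E[X(0)\otimes X(x)]$ is an even function and, for some $K>0$ and all
$x\neq0$,
\[
|C(x)|\le K|x|^{2-d}\;,\qquad |DC(x)|\le K|x|^{1-d}\;.
\]
\end{assumption}

The model example is the Gaussian free field in fractional dimension $d$. Our
aim is a simple proof of the following result, which is the main theorem of
Chevyrev and Mirsajjadi \cite{CM24}. In it, $\CC^\eta=B^\eta_{\infty,\infty}$
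is the H\"older--Besov space.

\begin{theorem}\label{thm:main}
Let $X$ satisfy Assumption~\ref{ass:X}. Fix an even function
$\chi\in\CC_c^\infty(\R^n)$ of integral $1$, and set
$\chi^\e=\e^{-n}\chi(\cdot/\e)$ and $X^\e=\chi^\e*X$ for $\e\in(0,1]$. Let
$A^\e$ be the maximal smooth solution of \eqref{eq:A} with $A^\e_0=X^\e$.

There are a random time $T\in(0,1)$, up to which all the $A^\e$ exist, and a
random smooth solution $A$ of \eqref{eq:A} on $(0,T)\times\T^n$, such that for
all $\eta<(2-d)/2$ and $p\in[1,\infty)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:T} $\E[T^{-p}]<\infty$;
\item\label{it:conv} almost surely and in $L^p(\Prob)$,
\[
\lim_{\e\downarrow0}\;\sup_{t\in(0,T)}
\big\{|A^\e_t-A_t|_{\CC^\eta}+t^{-\eta/2}|A^\e_t-A_t|_\infty\big\}=0\;;
\]
\item\label{it:ic} almost surely, $\lim_{t\downarrow0}|A_t-X|_{\CC^\eta}=0$.
\end{enumerate}
\end{theorem}

Throughout the article we set
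\[
a=(d-2)/2\in(0,1)\;.
\]
The heat flow of $X$ has typical size at most $t^{-a/2}$ at time $t$. The terms
$B$ and $P$ compete with the Laplacian only for solutions of size $t^{-1/2}$.
Subcriticality, that is $d<4$, means that there is a gap between these two
sizes, and our proof places a cut-off inside this gap.

\subsection{Method of proof}

Fix $\beta\in(a,1)$. In Section~\ref{sec:det}, which is deterministic, we
switch off the non-linearity wherever $(A,t^{1/2}DA)$ is much larger than
$t^{-\beta/2}$. As a function of this pair, the truncated non-linearity has
Lipschitz constant of order $t^{-(1+\beta)/2}$, which is integrable because
$\beta<1$. The truncated equation therefore has a solution map that is
\emph{globally} Lipschitz in every $L^q$.

In Section~\ref{sec:prob} we take $q$ slightly below $n/a$, so that
$C\in L^{q/2}$. The Gaussian Poincar\'e inequality then turns Lipschitz bounds
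in $L^q$ into bounds on fluctuations in $\CC^{-b}$ for $b>n/q$. We apply it to
the difference of the truncated non-linearities along two solutions, and we
control the mean by a reflection symmetry. This yields a linear Gronwall
inequality for the moments of the distance between the two solutions.

It follows that the truncated solutions converge and are of size $t^{-b/2}$
for every $b>a$. Since $\beta>a$, they stay below the cut-off up to a random
time $T$. This gives Theorem~\ref{thm:main} in Section~\ref{sec:main}.

There are no trees, diagrams or inductions in this argument, and no space of
enhanced initial data. The value of $d$ enters only through the choice of
exponents. The results that we quote are textbook facts, collected in
Section~\ref{sec:notation}.

\subsection{Related works}

\textbf{Picard expansions.}
For $d<3$, Theorem~\ref{thm:main} follows from deterministic well-posedness in
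$\CC^\eta$ with $\eta>-\frac12$, a threshold that cannot be lowered for generic
$B$ \cite{Che24}. The case $d=3$ was treated, for the Yang--Mills heat flow,
by Cao and Chatterjee \cite{CC23} and by Chandra, Chevyrev, Hairer and Shen
\cite{CCHS24}. To reach all $d<4$, the proof in \cite{CM24} subtracts the
Picard terms indexed by trees with at most $\lfloor2/(4-d)\rfloor$ leaves,
builds a metric space of initial data from these terms, and solves for the
remainder. The moments of the terms are bounded by an algorithm on Feynman
diagrams. Related expansions for the Allen--Cahn equation appear in
\cite{HLR23,GRZ25}.

\medskip\noindent
\textbf{Spectral gap inequalities.}
The closest work, and the simplest earlier proof that we know, is a second
paper of Chevyrev and Mirsajjadi \cite{CM26}. It keeps the trees, the metric
space and the remainder equation. It replaces the diagrams by an induction over
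trees based on a spectral gap inequality, in the spirit of \cite{LOTT24}. Two
of our ingredients are already present there: a Poincar\'e inequality with
perturbations measured in $L^q$, $q>n$, and centring by reflection. The latter
appears in \cite{CM24} as a parity argument. Our contribution is to show that,
after truncation, these two ingredients suffice and the expansion can be
dropped altogether.

The expansion does give information beyond Theorem~\ref{thm:main}, namely a
deterministic state space on which the solution map is locally Lipschitz.
Moreover, \cite{CM26} covers non-Gaussian fields and non-linearities of higher
degree, and needs no bound on $DC$. We do not address these further results.

\medskip\noindent
\textbf{Critical and supercritical data.}
Castillo and Dunlap \cite{CD25} applied the Gaussian Poincar\'e inequality to
the solution itself, instead of to its Picard terms, for weakly coupled
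critical reaction-diffusion equations; see also Piernot and Ying \cite{PY26}.
Odd time-dependent non-linearities with two bounded derivatives, and a cut-off
that reduces to them, also occur in \cite{CD25}. Both works concern scalar
equations and rely on the comparison principle, which is not available for the
system \eqref{eq:A}. Truncating a non-linearity up to a random time is, of
course, a standard device in stochastic analysis.

\subsection{Notation and preliminaries}\label{sec:notation}

\textbf{Function spaces.}
We write $\CC$ for the space of continuous functions $\T^n\to E$, $|\cdot|_q$
for the norm of $L^q(\T^n)$, and $\CP_r=\mathrm e^{r\Delta}$. The conjugate
exponent of $q$ is $q'$. The symbol $\lesssim$ hides a deterministic constant
that may depend on the data of Theorem~\ref{thm:main}, on the cut-off function
and on exponents, but not on times or mollification scales. For $b>0$ we equip
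$\CC^{-b}$ with the norm
\[
|f|_{\CC^{-b}}=\sup_{r\in(0,1]}r^{b/2}|\CP_rf|_\infty\;,
\]
which is equivalent to the usual ones \cite[Sec.~2.6.4]{Tri92}. For
$r\in(0,1]$ and $q\in[1,\infty]$, Young's inequality and the semigroup property
give
\begin{align}
|\CP_rf|_q+r^{1/2}|D\CP_rf|_q+r^{n/(2q)}|\CP_rf|_\infty&\lesssim|f|_q\;,
\label{eq:heat1}\\
|\CP_rf|_{\CC^{-b}}+r^{b/2}|\CP_rf|_\infty+r^{(1+b)/2}|D\CP_rf|_\infty
&\lesssim|f|_{\CC^{-b}}\;.\label{eq:heat2}
\end{align}
In particular, $|f|_{\CC^{-b}}\lesssim|f|_q$ if $b\ge n/q$. Since
$|\CP_sf|_\infty\lesssim r^{-n/(2p)}|\CP_rf|_p$ for $s\in[2r,4r]$, we also
have, for $p\in[1,\infty)$,
\begin{equation}\label{eq:dyadic}
|f|_{\CC^{-b}}^p\lesssim\sum_{r\in\{1/2,1/4,\dots\}}
r^{(bp-n)/2}\,|\CP_rf|_p^p\;.
\end{equation}

\medskip\noindent
\textbf{Classical solutions.}
From smooth initial data, \eqref{eq:A} has a unique maximal smooth solution,
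and $|A_t|_\infty+|DA_t|_\infty$ is unbounded if its lifetime is finite. A
distributional solution with $A$ and $DA$ continuous on $(0,T)\times\T^n$ is
smooth there. See \cite[Ch.~15, Sec.~1]{Tay11}.

\medskip\noindent
\textbf{Probability.}
We write $\|\cdot\|_{L^p}$ for the norm of $L^p(\Prob)$. By Fernique's theorem,
the norm of a Gaussian variable in $\CC$ has moments of all orders. We use
Kolmogorov's criterion \cite[Thm.~A.10]{FV10} in the following form. Let
$(Z^\e)_{\e\in(0,1]}$ be a continuous process in a separable subset of a Banach
space, and let $\kappa>0$. If
$\|\,|Z^\e-Z^{\bar\e}|\,\|_{L^p}\lesssim|\e-\bar\e|^\kappa$ for every
$p<\infty$, then the $\frac\kappa2$-H\"older seminorm of $Z$ has moments of all
orders.

\section{Deterministic well-posedness after truncation}\label{sec:det}

We first remove $Q_1$ and $Q_2$ by adding a constant component to the unknown.
For $(u,\xi)\in E\oplus\R$ and $(v,\zeta)\in E^n\oplus\R^n$, set
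\[
\hat F\big((u,\xi),(v,\zeta)\big)
=\big(B(u,v)+\xi Q_2(v)+P(u)+\xi^3Q_1(u/\xi)\,,\;0\big)\;.
\]
This is the sum of a bilinear map and a homogeneous cubic polynomial in
$(u,\xi)$. A function $A$ solves \eqref{eq:A} if and only if $(A,1)$ solves the
equation with non-linearity $\hat F$. The new initial condition is
$(0,1)+(X,0)$, and $(X,0)$ satisfies Assumption~\ref{ass:X}. It is therefore
enough to prove Theorem~\ref{thm:main} in the following setting, which we adopt
from now on:
\begin{equation}\label{eq:setting}
\begin{gathered}
F=B+P\;,\text{ and the initial conditions are $m+X^\e$ and $m+X$}\\
\text{for a fixed vector $m\in E$.}
\end{gathered}
\end{equation}

\begin{definition}\label{def:G}
Fix $\beta\in(a,1)$ and put $\gamma=(1+\beta)/2\in(\frac12,1)$. For a function
$u$ on $(0,1]\times\T^n$, and for $b\in(0,\beta]$ and $t\in(0,1]$, let
\[
Ju_t=(u_t,t^{1/2}Du_t)\;,\qquad
\tn{u}_{b,t}=\sup_{s\in(0,t]}
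\big\{|u_s|_{\CC^{-b}}+s^{b/2}|Ju_s|_\infty\big\}\;.
\]
Fix a smooth, radial, compactly supported $\psi\colon E\times E^n\to\R$ that
equals $1$ on the unit ball. For $z=(z_0,z_1)\in E\times E^n$, let
\[
G_t(z)=t^\gamma\,\psi(t^{\beta/2}z)\,F(z_0,t^{-1/2}z_1)\;.
\]
\end{definition}

By construction,
\begin{equation}\label{eq:inactive}
t^{-\gamma}G_t(Ju_t)=F(u_t,Du_t)
\qquad\text{whenever}\quad t^{\beta/2}|Ju_t|_\infty\le1\;.
\end{equation}
By homogeneity, $G_t(z)=t^{-\beta/2}H_t(t^{\beta/2}z)$ with
$H_t=\psi\cdot(B+t^{(1-\beta)/2}P)$. The first two derivatives of $H_t$ are
bounded uniformly in $t\in(0,1]$. Hence, with primes denoting derivatives in
$z$,
\begin{equation}\label{eq:G}
|G_t'|\lesssim1\;,\qquad|G_t''|\lesssim t^{\beta/2}\;,\qquad
G_t(-z_0,z_1)=-G_t(z_0,z_1)\;.
\end{equation}
The \emph{truncated equation} with initial condition $f\in\CC$ is
\begin{equation}\label{eq:U}
U_t=\CP_tf+\int_0^ts^{-\gamma}\CP_{t-s}N_s\mrd s\;,\qquad
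N_s=G_s(JU_s)\;,\qquad t\in(0,1]\;.
\end{equation}
All our estimates on it come from one linear lemma.

\begin{lemma}\label{lem:duhamel}
Let $q\in[1,\infty]$, $b\in(0,\beta]$ and $1/(1-\gamma)<p<\infty$. For
$f\in\CC$ and bounded continuous $g\colon(0,1]\to\CC$, set
$u_t=\CP_tf+\int_0^ts^{-\gamma}\CP_{t-s}g_s\mrd s$. Then, for $t\in(0,1]$,
\begin{align}
|Ju_t|_q^p&\lesssim|f|_q^p+\int_0^t|g_s|_q^p\mrd s\;,\label{eq:duh1}\\
\tn{u}_{b,t}^p&\lesssim|f|_{\CC^{-b}}^p+\int_0^t|g_s|_{\CC^{-b}}^p\mrd s\;.
\label{eq:duh2}
\end{align}
\end{lemma}

\begin{proof}
Let $k(t,s)=s^{-\gamma}(t/(t-s))^\gamma$. Since $t/(t-s)\ge1$ and
$\gamma\ge(1+b)/2$, the bounds \eqref{eq:heat1} and \eqref{eq:heat2} give
\begin{align*}
|Ju_t|_q&\lesssim|f|_q+\int_0^tk(t,s)|g_s|_q\mrd s\;,\\
|u_t|_{\CC^{-b}}+t^{b/2}|Ju_t|_\infty
&\lesssim|f|_{\CC^{-b}}+\int_0^tk(t,s)|g_s|_{\CC^{-b}}\mrd s\;.
\end{align*}
The condition on $p$ says that $\gamma p'<1$, so
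$\int_0^tk(t,s)^{p'}\mrd s\lesssim t^{1-\gamma p'}\le1$. Both claims now follow
from H\"older's inequality, the right-hand side of \eqref{eq:duh2} being
non-decreasing in $t$.
\end{proof}

For $x\in\T^n$, define the signed reflection $(R_xf)(y)=-f(2x-y)$.

\begin{proposition}\label{prop:det}
For each $f\in\CC$, equation \eqref{eq:U} has a unique solution $U(f)$ such
that $JU(f)$ is bounded and continuous on $(0,1]\times\T^n$. The map
$f\mapsto N_t(f)=G_t(JU_t(f))$ is continuously Fr\'echet differentiable from
$\CC$ to $\CC$, and
\begin{equation}\label{eq:sym}
U(0)=0\;,\qquad N_t(0)=0\;,\qquad N_t(R_xf)=R_xN_t(f)\;.
\end{equation}
For $q\in[1,\infty]$ and $b\in(0,\beta]$, uniformly in $t\in(0,1]$ and
$f,\bar f,h\in\CC$,
\begin{align}
|JU_t(f)-JU_t(\bar f)|_q+|N_t(f)-N_t(\bar f)|_q&\lesssim|f-\bar f|_q\;,
\label{eq:lip}\\
|N_t(f+h)-N_t(\bar f+h)-N_t(f)+N_t(\bar f)|_q
&\lesssim\tn{U(f)-U(\bar f)}_{b,t}\,|h|_q\;.\label{eq:second}
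\end{align}
\end{proposition}

\begin{proof}
Fix $p$ as in Lemma~\ref{lem:duhamel}. For bounded continuous
$z\colon(0,1]\times\T^n\to E\times E^n$, let $\CM(f,z)=Ju$, where $u$ is as in
that lemma with $g_s=G_s(z_s)$. Equation \eqref{eq:U} amounts to
$z=\CM(f,z)$ for $z=JU$. By \eqref{eq:G} and \eqref{eq:duh1}, the map
$\CM(f,\cdot)$ has Lipschitz constant $\lesssim\lambda^{-1/p}$ for the norm
$\sup_t\mathrm e^{-\lambda t}|z_t|_\infty$. For large $\lambda$ it is a
contraction, uniformly in $f$, which gives existence and uniqueness. Since
$G'$ and $G''$ are bounded, the maps $z\mapsto G(z)$ and $\CM$ are continuously
differentiable. By the implicit function theorem, so are $f\mapsto JU(f)$ and
$f\mapsto N_t(f)$.

The operator $R_x$ commutes with $\CP_t$, and the last property in \eqref{eq:G}
gives $G_t(0)=0$ and $G_t(J(R_xu)_t)=R_xG_t(Ju_t)$. So \eqref{eq:sym} follows
from uniqueness. The bound \eqref{eq:lip} follows from \eqref{eq:duh1} applied
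to $U(f)-U(\bar f)$, the bound $|G_t'|\lesssim1$, and Gronwall's lemma.

It remains to prove \eqref{eq:second}. For points $z,w,\tilde z,\tilde w$ of
$E\times E^n$, write
$G_s(z)-G_s(w)=\int_0^1G_s'(w+\theta(z-w))(z-w)\mrd\theta$, and likewise for
$\tilde z,\tilde w$. Subtracting and using \eqref{eq:G}, we get
\begin{multline}\label{eq:four}
|G_s(\tilde z)-G_s(\tilde w)-G_s(z)+G_s(w)|\\
\lesssim|\tilde z-\tilde w-z+w|
+s^{\beta/2}|z-w|\,\big(|\tilde z-z|+|\tilde w-w|\big)\;.
\end{multline}
Let $s\le t$, and let $z,w,\tilde z,\tilde w$ be the functions $JU_s$ for the
initial conditions $f$, $\bar f$, $f+h$, $\bar f+h$ respectively. Put
$M=\tn{U(f)-U(\bar f)}_{b,t}$. Then $s^{\beta/2}|z-w|_\infty\le M$ because
$b\le\beta$, and $|\tilde z-z|_q+|\tilde w-w|_q\lesssim|h|_q$ by
\eqref{eq:lip}. Write $\square N=N(f+h)-N(\bar f+h)-N(f)+N(\bar f)$, and define
$\square U$ in the same way. The function $\square U$ has the form considered
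in Lemma~\ref{lem:duhamel}, with initial condition $0$ and $g=\square N$. So
\eqref{eq:four} and then \eqref{eq:duh1} give
\[
|\square N_s|_q^p\lesssim|J\square U_s|_q^p+M^p|h|_q^p
\lesssim\int_0^s|\square N_r|_q^p\mrd r+M^p|h|_q^p\;,\qquad s\le t\;.
\]
Gronwall's lemma yields \eqref{eq:second}.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

Let $X^\e$ be as in Theorem~\ref{thm:main} and set $U^\e=U(m+X^\e)$. The
following is the only stochastic estimate on solutions that we need.

\begin{theorem}\label{thm:moments}
For every $b\in(a,\beta]$ there is $\kappa>0$ such that, for all
$p\in[1,\infty)$ and uniformly in $\e,\bar\e\in(0,1]$,
\[
\big\|\,\tn{U^\e-U^{\bar\e}}_{b,1}\big\|_{L^p}\lesssim|\e-\bar\e|^\kappa\;.
\]
\end{theorem}

We prove it in Section~\ref{sec:moll}, and first record its consequence.

\begin{corollary}\label{cor:conv}
There is a random function $U^0$ on $(0,1]\times\T^n$, with $JU^0$ continuous,
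such that for all $b\in(a,\beta]$ and $p\in[1,\infty)$, we have
$\tn{U^\e-U^0}_{b,1}\to0$ almost surely and in $L^p(\Prob)$ as $\e\downarrow0$.
Moreover, $\sup_{\e\in(0,1]}\tn{U^\e}_{b,1}\in L^p(\Prob)$.
\end{corollary}

\begin{proof}
Consider the Banach space of functions $u$ with $Ju$ continuous and
$\tn{u}_{b,1}<\infty$. By \eqref{eq:lip} with $q=\infty$,
\begin{equation}\label{eq:crude}
\tn{U(f)-U(\bar f)}_{b,1}\lesssim|f-\bar f|_\infty\;.
\end{equation}
So $\e\mapsto U^\e$ is a continuous process in the separable subset $U(\CC)$ of
this space. By Theorem~\ref{thm:moments} and Kolmogorov's criterion, its
$\frac\kappa2$-H\"older seminorm $\Lambda$ has moments of all orders. Hence the
limit $U^0$ exists almost surely, and
$\tn{U^\e-U^0}_{b,1}\le\Lambda\e^{\kappa/2}$. Being also a pointwise limit,
$U^0$ does not depend on $b$. Finally, \eqref{eq:crude} with $\bar f=0$ gives
$\tn{U^\e}_{b,1}\le\Lambda+\tn{U^1}_{b,1}\lesssim\Lambda+|m+X^1|_\infty$.
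\end{proof}

\subsection{A Poincar\'e inequality in negative H\"older spaces}

For $q\in[2,\infty)$ and a stationary centred Gaussian variable $Y$ in $\CC$
with covariance function $C_Y$, put
\[
[Y]_q=|C_Y|_{q/2}^{1/2}\;.
\]
Let $\ell$ be a linear functional on $\CC$ with $|\ell(h)|\le L|h|_q$. By
duality, $\ell$ is integration against some $\varphi$ with
$|\varphi|_{q'}\le L$. Since $\frac2q+\frac2{q'}=2$, Young's inequality gives
\begin{equation}\label{eq:variance}
\E[\ell(Y)^2]\le\iint|\varphi(x)|\,|C_Y(y-x)|\,|\varphi(y)|\mrd x\mrd y
\le L^2[Y]_q^2\;.
\end{equation}
The next lemma extends this to non-linear maps. Its proof is the rotation
argument of Maurey and Pisier \cite{Pis86}, followed by \eqref{eq:dyadic}.

\begin{lemma}\label{lem:poincare}
Let $q\in[2,\infty)$, $b>n/q$, and $p\in[1,\infty)$ with $p(b-n/q)>n$. Let
$Y=(Y_1,Y_2)$ be a stationary centred Gaussian variable in $\CC\times\CC$.
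Let $\Phi\colon\CC\times\CC\to\CC$ be Lipschitz and continuously
differentiable. Suppose that its partial derivatives satisfy
\[
|\partial_i\Phi(y)h|_q\le L_i(y)\,|h|_q\;,\qquad
y\in\CC\times\CC\;,\quad h\in\CC\;,\quad i=1,2\;,
\]
with $L_1,L_2$ measurable. Then, with a constant independent of $\Phi$ and $Y$,
\[
\big\|\,|\Phi(Y)-\E\Phi(Y)|_{\CC^{-b}}\big\|_{L^p}
\lesssim\sum_{i=1}^2[Y_i]_q\,\|L_i(Y)\|_{L^p}\;.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\sigma$. Fix $r\in(0,1]$ and $x\in\T^n$, and let
$\phi(y)$ be a coordinate of $(\CP_r\Phi(y))(x)$ in an orthonormal basis of
$E$. By \eqref{eq:heat1},
\begin{equation}\label{eq:dphi}
|\partial_i\phi(y)h|\lesssim r^{-n/(2q)}L_i(y)\,|h|_q\;.
\end{equation}
Let $\tilde Y$ be an independent copy of $Y$ and set
$Z_\theta=Y\cos\theta+\tilde Y\sin\theta$. For each $\theta$, the pair
$(Z_\theta,\partial_\theta Z_\theta)$ has the same law as $(Y,\tilde Y)$, and
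$\phi(\tilde Y)-\phi(Y)
=\int_0^{\pi/2}\phi'(Z_\theta)\partial_\theta Z_\theta\mrd\theta$.
The inequalities of Jensen and Minkowski give
\[
\|\phi(Y)-\E\phi(Y)\|_{L^p}\le\|\phi(Y)-\phi(\tilde Y)\|_{L^p}
\le\frac\pi2\sum_{i=1}^2\|\partial_i\phi(Y)\tilde Y_i\|_{L^p}
\lesssim r^{-n/(2q)}\sigma\;.
\]
For the last step, note that $\partial_i\phi(Y)\tilde Y_i$ is a centred
Gaussian conditionally on $Y$. By \eqref{eq:variance} and \eqref{eq:dphi}, its
conditional standard deviation is $\lesssim r^{-n/(2q)}L_i(Y)[Y_i]_q$. We now
take $p$-th powers, integrate over $x$ and use \eqref{eq:dyadic}:
\[
\E\,|\Phi(Y)-\E\Phi(Y)|_{\CC^{-b}}^p
\lesssim\sigma^p\sum_{r\in\{1/2,1/4,\dots\}}r^{(p(b-n/q)-n)/2}
\lesssim\sigma^p\;.\qedhere
\]
\end{proof}

\subsection{Comparison of two mollifications}\label{sec:moll}

The next lemma contains everything that we use about the covariance $C$.

\begin{lemma}\label{lem:cov}
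Let $q\in[2,\infty)$ and $\kappa\in(0,\frac12]$ satisfy $a+\kappa<n/q$. Then,
uniformly in $\e,\bar\e,t\in(0,1]$,
\[
[X^\e]_q\lesssim1\;,\qquad
[X^\e-X^{\bar\e}]_q\lesssim|\e-\bar\e|^\kappa\;,\qquad
\E N_t(X^\e)=0\;.
\]
\end{lemma}

\begin{proof}
For even $\rho\in\CC_c^\infty(\R^n)$, the covariance of $\rho*X$ is
$\rho*\rho*C$. Since $(a+\kappa)q<n$, the function $|x|^{-2a-2\kappa}$ belongs
to $L^{q/2}(\T^n)$. As $|C(x)|\le K|x|^{-2a}$, so does $C$, and the first bound
follows.

For the second bound, we note that, for $x,y\neq0$ and
$\delta=\min\{|x|,|y|\}$,
\[
|C(x)-C(y)|\lesssim|x-y|^{2\kappa}\delta^{-2a-2\kappa}
\le|x-y|^{2\kappa}\big(|x|^{-2a-2\kappa}+|y|^{-2a-2\kappa}\big)\;.
\]
Indeed, if $|x-y|\ge\delta/2$ this follows from the bound on $C$. Otherwise a
shortest path from $x$ to $y$ stays at distance at least $\delta/2$ from $0$,
and we use the bound on $DC$ together with $2\kappa\le1$. Therefore
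\[
|(\chi^\e-\chi^{\bar\e})*C|_{q/2}
\le\int_{\R^n}|\chi(z)|\,|C(\cdot-\e z)-C(\cdot-\bar\e z)|_{q/2}\mrd z
\lesssim|\e-\bar\e|^{2\kappa}\;.
\]
The second convolution with $\chi^\e-\chi^{\bar\e}$ costs at most a factor
$2\int|\chi|$.

Finally, $X^\e$ is a stationary centred Gaussian field with even covariance, so
$R_xX^\e$ has the same law as $X^\e$ for every $x$. By \eqref{eq:sym},
$N_t(R_xX^\e)(x)=-N_t(X^\e)(x)$. Hence $N_t(X^\e)(x)$ has a symmetric law. It
is integrable because $|N_t(X^\e)|_\infty\lesssim|X^\e|_\infty$ by
\eqref{eq:lip}, so its mean is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Choose $q$ and $\kappa\in(0,\frac12]$ such that $a+\kappa<n/q<b$. Then
$q>n\ge2$. It suffices to treat $p$ large enough for Lemmas~\ref{lem:duhamel}
and~\ref{lem:poincare} to apply. Fix $\e,\bar\e$ and write
\[
Y=(X^{\bar\e},X^\e-X^{\bar\e})\;,\qquad
M_t=\tn{U^\e-U^{\bar\e}}_{b,t}\;,\qquad
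g_t=N_t(m+X^\e)-N_t(m+X^{\bar\e})\;.
\]
By \eqref{eq:duh2},
\begin{equation}\label{eq:M}
M_t^p\lesssim|X^\e-X^{\bar\e}|_{\CC^{-b}}^p
+\int_0^t|g_s|_{\CC^{-b}}^p\mrd s\;.
\end{equation}
We bound the initial condition, the fluctuation of $g_t$, and the mean of
$g_t$.

\emph{Initial condition.} Lemma~\ref{lem:poincare} with $\Phi(y_1,y_2)=y_2$,
together with Lemma~\ref{lem:cov}, gives
\[
\big\|\,|X^\e-X^{\bar\e}|_{\CC^{-b}}\big\|_{L^p}\lesssim|\e-\bar\e|^\kappa\;.
\]

\emph{Fluctuation.} We have $g_t=\Phi(Y)$ for
$\Phi(y_1,y_2)=N_t(m+y_1+y_2)-N_t(m+y_1)$. By Proposition~\ref{prop:det}, this
map is Lipschitz and continuously differentiable. Applying \eqref{eq:second}
and \eqref{eq:lip} to difference quotients in $y_1$ and $y_2$ respectively, we
see that it satisfies the hypothesis of Lemma~\ref{lem:poincare} with
\[
L_1(y)=c\,\tn{U(m+y_1+y_2)-U(m+y_1)}_{b,t}\;,\qquad L_2(y)=c\;,
\]
for a constant $c$ independent of $t$. Since $L_1(Y)=cM_t$,
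Lemmas~\ref{lem:poincare} and~\ref{lem:cov} give
\[
\big\|\,|g_t-\E g_t|_{\CC^{-b}}\big\|_{L^p}
\lesssim\|M_t\|_{L^p}+|\e-\bar\e|^\kappa\;.
\]

\emph{Mean.} By Lemma~\ref{lem:cov}, subtracting $N_t(X^\e)-N_t(X^{\bar\e})$
from $g_t$ does not change its mean. We use $b>n/q$, and then \eqref{eq:second}
with $f=m+X^\e$, $\bar f=m+X^{\bar\e}$ and $h=-m$, to get
\[
|\E g_t|_{\CC^{-b}}\lesssim|\E g_t|_q
\le\E\,|g_t-N_t(X^\e)+N_t(X^{\bar\e})|_q\lesssim\E M_t\le\|M_t\|_{L^p}\;.
\]

Taking expectations in \eqref{eq:M} and inserting these three bounds, we obtain
\[
\E M_t^p\lesssim|\e-\bar\e|^{\kappa p}+\int_0^t\E M_s^p\mrd s\;,
\qquad t\in(0,1]\;.
\]
The function $t\mapsto\E M_t^p$ is non-decreasing, and it is bounded by
\eqref{eq:crude} and Fernique's theorem. Gronwall's lemma gives
$\E M_1^p\lesssim|\e-\bar\e|^{\kappa p}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to remove the cut-off.

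\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the setting \eqref{eq:setting}. Fix $b_0\in(a,\beta)$ and define
\[
S=\sup_{\e\in(0,1]}\tn{U^\e}_{b_0,1}\;,\qquad
T=(2+S)^{-2/(\beta-b_0)}\;,\qquad A=U^0|_{(0,T)\times\T^n}\;.
\]
Neither $T$ nor $A$ depends on $\eta$ or $p$. By Corollary~\ref{cor:conv}, $S$
has moments of all orders. So $T\in(0,1)$ almost surely and \ref{it:T} holds.

For all $\e\in(0,1]$ and $t\le T$, we have
$t^{\beta/2}|JU^\e_t|_\infty\le T^{(\beta-b_0)/2}S<1$. By \eqref{eq:inactive},
$U^\e$ thus solves the untruncated equation
\[
u_t=\CP_t(m+X^\e)+\int_0^t\CP_{t-s}F(u_s,Du_s)\mrd s
\]
on $(0,T]$. So does $A^\e$, as long as it exists. The map
$z\mapsto s^\gamma F(z_0,s^{-1/2}z_1)$ is Lipschitz on bounded sets, uniformly
in $s\in(0,1]$, because $\gamma>\frac12$. By \eqref{eq:duh1} and Gronwall's
lemma, solutions with $Ju$ bounded are therefore unique. Hence $A^\e_t=U^\e_t$
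for all $t\le T$ within the lifetime of $A^\e$. Since $JU^\e$ is bounded, this
lifetime exceeds $T$.

By Corollary~\ref{cor:conv}, $(A^\e,DA^\e)\to(A,DA)$ locally uniformly on
$(0,T)\times\T^n$. So $A$ is a distributional solution of \eqref{eq:A} with $A$
and $DA$ continuous, and it is therefore smooth.

Now let $\eta<(2-d)/2=-a$ and set $b=\min\{\beta,-\eta\}\in(a,\beta]$. Then
\[
\sup_{t\in(0,T)}
\big\{|A^\e_t-A_t|_{\CC^\eta}+t^{-\eta/2}|A^\e_t-A_t|_\infty\big\}
\le\tn{U^\e-U^0}_{b,1}\;,
\]
and \ref{it:conv} follows from Corollary~\ref{cor:conv}.

Finally, for fixed $\e>0$, we have $U^\e_t\to m+X^\e$ uniformly as
$t\downarrow0$. This has two consequences. First,
$|X^\e-X^{\bar\e}|_{\CC^{-b}}\le\tn{U^\e-U^{\bar\e}}_{b,1}$. So, almost surely,
$X^\e$ converges in $\CC^{-b}$, necessarily to its distributional limit $X$.
Second,
\[
\limsup_{t\downarrow0}|A_t-m-X|_{\CC^\eta}
\le\tn{U^0-U^\e}_{b,1}+|X^\e-X|_{\CC^{-b}}\;.
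\]
Letting $\e\downarrow0$ proves \ref{it:ic}.
\end{proof}

\end{document}
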